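\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}

\def\F{\mathbb F}
\def\HH{\mathcal H}
\def\SS{\mathcal S}
\def\one{\mathbf 1}
\def\la{\langle}
\def\ra{\rangle}
\def\Aut{{\rm Aut}}
\def\Sym{{\rm Sym}}
\def\Soc{{\rm Soc}}
\def\Rist{{\rm Rist}}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\PSL{{\rm PSL}}
\def\PGL{{\rm PGL}}
\def\PGaL{{\rm P}\Gamma{\rm L}}
\def\AGL{{\rm AGL}}
\def\PSU{{\rm PSU}}
\def\Sp{{\rm Sp}}
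\def\Ma{{\rm M}}
\def\HS{{\rm HS}}
\def\Co{{\rm Co}}

\begin{document}

\title[Countable families of boundary $2$-transitive groups]{Countable families of boundary $2$-transitive groups and related finite $2$-transitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Radu classified the closed boundary $2$-transitive groups of tree automorphisms with alternating or symmetric local actions of degree at least $6$. There are countably many of them, and each is determined by its action on balls of bounded radius. We determine how far these two properties extend. For almost simple local actions with insoluble point stabilisers, under a restriction on field automorphisms, the properties are equivalent and hold precisely when two explicit sets of primes are disjoint. For regular trees, with no assumption on the local actions, we find all valencies for which there are only countably many simple boundary $2$-transitive groups. The proofs use the cyclic covers of finite $2$-transitive groups that arise in the theory of innately transitive groups.
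\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

This paper concerns the closed groups of automorphisms of a locally finite tree $T$ that are $2$-transitive on the set $\partial T$ of ends. They include the rank one simple algebraic groups over non-archimedean local fields and the complete Kac--Moody groups of rank two over finite fields. Burger and Mozes \cite{BM} showed that each of them has a topologically simple normal subgroup which is again boundary $2$-transitive. Following Caprace and Radu \cite{CR}, we write $\SS_T$ for the set of isomorphism classes of topologically simple, closed, boundary $2$-transitive subgroups of $\Aut(T)$.

Throughout, $T$ is a tree with bipartition $V_0\cup V_1$ in which the vertices of $V_i$ have finite valency $d_i\geq3$. We write $T(x)$ for the set of neighbours of $x$, and $B(x,n)$, $S(x,n)$ for the ball and the sphere of radius $n$ about $x$. Let $\HH$ be the set of closed boundary $2$-transitive subgroups of $\Aut(T)$ preserving $V_0$ and $V_1$. For $G\in\HH$ and $x\in V_i$, the stabiliser $G_x$ induces on $T(x)$ a finite $2$-transitive group $F_i$, and $F_0,F_1$ are the \emph{local actions} of $G$. The \emph{$k$-closure} $G^{(k)}$ consists of the automorphisms that agree with some element of $G$ on each ball of radius $k$, and $G$ is \emph{$k$-closed} if $G=G^{(k)}$, see \cite{BEW}.

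\subsection*{Classifications by local action}

If $F_0$ and $F_1$ have perfect point stabilisers then they determine $G$ up to conjugacy. This was proved by Reid \cite{Reid}, after the case of simple point stabilisers had been treated in \cite{BM,Radu}. Radu \cite{Radu} classified the groups for which $F_i\geq A_{d_i}$ and $d_i\geq6$ for both $i$. Each of them is $k$-closed for some $k$. Thus $\SS_T$ is countable when $d_0,d_1\geq6$ and the only $2$-transitive groups of these degrees are alternating or symmetric.

The problem of extending Radu's work to other trees is raised in \cite[Section 1]{CR} and by Caprace and Willis in \cite{CW}. Both papers also leave open whether $\SS_T$ can be uncountable. (The uncountable families of simple groups in \cite{Cas,Smith} are built on trees that are not locally finite.) Our purpose is to find the trees, and the local actions, for which a countable classification is possible.

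\subsection*{Special pairs and cyclic pairs}

In their classification of the innately transitive groups of rank $3$, Baykalov, Devillers and Praeger \cite{BDP} encoded such a group by a \emph{special pair}. This is a $2$-transitive group together with a suitable normal subgroup of a point stabiliser of its socle. The pair determines a cover of the $2$-transitive action, and the centraliser of the socle acts regularly on each fibre. We use the following variant. A \emph{cyclic pair of index $r$} is a pair $(X,R)$, where $X\leq\Sym(\Sigma)$ is $2$-transitive and $R$ is a normal subgroup of prime index $r$ in a point stabiliser $X_\sigma$. For simple $X$ and $r=2$ these are special pairs in the sense of \cite{BDP}, and they include pairs for $\Sp(2m,2)$, $\Ma_{11}$, $\HS$ and $\Co_3$.

If the cover given by a cyclic pair is placed at every vertex of $V_1$, then an automorphism of $T$ with local actions in $X$ at these vertices shifts each fibre by an element of $\F_r$. Invariant systems of linear conditions on these shifts define subgroups. The number of such systems depends on the permutation modules of the local actions over $\F_r$.

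\begin{example}
For the pair $(S_d,A_{d-1})$ the shifts are the signs of the local permutations, and Radu's simple groups are defined by adding signs over spheres. If the other local action is $\Ma_{22}$, then we may instead form a separate sum for each of the $22$ neighbours of the centre of a sphere, and require the resulting vector to be orthogonal to the shortened Golay code. Conditions of this kind, imposed at infinitely many radii, will give uncountably many groups.
\end{example}

We therefore have three objectives.

\medskip\noindent
{\bf Objective 1:}\quad Divide the permutation modules of the relevant $2$-transitive groups into those that allow such additional conditions and those that do not.

\medskip\noindent
{\bf Objective 2:}\quad Turn additional conditions into uncountable families of simple groups.

\medskip\noindent
{\bf Objective 3:}\quad Prove that in all other cases every group is $k$-closed for some $k$.

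\subsection{Statements of the main results}

Table~\ref{t:groups} lists the almost simple $2$-transitive groups $X$ of degree $d$ with insoluble point stabiliser, see \cite[Table 7.4]{Cam}. Here $P$ is the last term of the derived series of $X_\sigma$, and $\pi(X)$ is the set of primes dividing $|X_\sigma:P|$. The table defines a second set of primes $\beta(X)$. Its last column is explained in Section~\ref{sect:modules}.

\begin{table}[ht]
\resizebox{\columnwidth}{!}{
\begin{tabular}{|r|lll|l|c|c|}
\hline
Line&$\Soc(X)$&$d$&$P$&$\pi(X)$&$\beta(X)$&Heart\\ \hline
1&$A_d$&$d\geq6$&$A_{d-1}$&$2$ if $X=S_d$&--&--\\
2&$\PSL(n,q)$&$\frac{q^n-1}{q-1}$&$[q^{n-1}]\rtimes\SL(n-1,q)$&some divisors of $f(q-1)$&$p$&$p$\\
3&$\Sp(6,2)$&$28$, $36$&$\Omega^{\mp}(6,2)$&$2$&--&$2$\\
4&$\Sp(2m,2)$, $m\geq4$&$2^{m-1}(2^m\pm1)$&$\Omega^{\pm}(2m,2)$&$2$&$2$&$2$\\
5&$\PSL(2,11)$&$11$&$A_5$&--&$3$&$3$\\
6&$\Ma_{11}$&$11$&$A_6$&$2$&--&--\\
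7&$\Ma_{11}$&$12$&$\PSL(2,11)$&--&--&$3$\\
8&$\Ma_{12}$&$12$&$\Ma_{11}$&--&--&--\\
9&$A_7$&$15$&$\PSL(3,2)$&--&$2$&$2$\\
10&$\Ma_{22}$&$22$&$\PSL(3,4)$&$2$ if $X=\Ma_{22}.2$&$2$&$2$\\
11&$\Ma_{23}$&$23$&$\Ma_{22}$&--&$2$&$2$\\
12&$\Ma_{24}$&$24$&$\Ma_{23}$&--&--&$2$\\
13&$\HS$&$176$&$\PSU(3,5)$&$2$&$2,3$&$2,3$\\
14&$\Co_3$&$276$&${\rm McL}$&$2$&$3$&$2,3$\\ \hline
\end{tabular}}
\smallskip
\caption{Local actions; in Line 2, $q=p^f$ with $p$ prime, $n\geq3$ and $(n,q)\ne(3,2),(3,3)$}\label{t:groups}
\end{table}

For $X_0,X_1$ in Table~\ref{t:groups} of degrees $d_0,d_1$, let $\HH(X_0,X_1)$ be the set of groups in $\HH$ whose local actions satisfy $\Soc(X_i)\leq F_i\leq X_i$. We impose one restriction, which concerns field automorphisms only:
\begin{equation}\label{e:star}
\mbox{if $X_i$ is in Line 2 and $X_i\not\leq\PGL(n,q)$, then $X_{1-i}$ is in Line 1 or 2 and $d_{1-i}\geq7$.}
\end{equation}

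\begin{maintheorem}\label{t:local}
Let $X_0,X_1$ be as in Table~$\ref{t:groups}$ and satisfy \eqref{e:star}. Then the following are equivalent.
\begin{enumerate}
\item[$(a)$] The groups in $\HH(X_0,X_1)$ fall into countably many isomorphism classes.
\item[$(b)$] Each group in $\HH(X_0,X_1)$ is $k$-closed for some $k$.
\item[$(c)$] The sets $\pi(X_0)\cup\pi(X_1)$ and $\beta(X_0)\cup\beta(X_1)$ are disjoint.
\end{enumerate}
If these conditions fail, then $\HH(X_0,X_1)$ contains $2^{\aleph_0}$ pairwise non-isomorphic topologically simple groups.
\end{maintheorem}

For example, taking $X_0=X_1$, there are countably many groups for $\Sp(6,2)$, $\Co_3$ and $\PGaL(3,9)$, and uncountably many for $\Sp(8,2)$, $\HS$ and $\PGaL(3,27)$. Our second result settles the problem for every regular tree.

\begin{maintheorem}\label{t:regular}
Let $T$ be the regular tree of valency $d\geq3$. Then $\SS_T$ is countable if and only if none of the following holds.
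\begin{enumerate}
\item[$(a)$] $d$ or $d-1$ is a prime power.
\item[$(b)$] $d=22$, or $d=176$, or $d=2^{m-1}(2^m\pm1)$ with $m\geq4$.
\item[$(c)$] $d=\frac{q^n-1}{q-1}=\frac{Q^N-1}{Q-1}$, where $n,N\geq3$, $q=p^e$ and $Q=s^f$ with $p,s$ prime (possibly $Q=q$), and $p$ divides $2f(Q-1)$.
\end{enumerate}
If one of these holds then $|\SS_T|=2^{\aleph_0}$.
\end{maintheorem}

When $Q=q$, the condition in $(c)$ says that $p$ divides $2f$. The smallest valencies for which $\SS_T$ is countable are $34,35,36,39,40$, and of these $36$ and $40$ are not covered by \cite{Radu}. In particular, the theorem answers the question about uncountability in \cite{CR,CW}. The countability assertions depend on the classification of the finite $2$-transitive groups and on Reid's theorem on rigid stabilisers \cite{Reid}.

Section~\ref{sect:trees} contains general results on $\HH$. Objective 1 is achieved in Section~\ref{sect:modules}, Objective 2 in Sections~\ref{sect:pairs} and~\ref{sect:line}, and Objective 3 in Section~\ref{sect:tame}. The two theorems are proved in Section~\ref{sect:proofs}.

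\section{Boundary $2$-transitive groups}\label{sect:trees}

Groups act on the left, and isomorphisms between groups in $\HH$ are topological. A \emph{branch} of $S(x,n)$ is the set of its vertices reached from $x$ through a given neighbour. For $G\in\HH$, let $G^{(\infty)}$ be the intersection of the open subgroups of finite index; thus $H\leq G$ implies $H^{(\infty)}\leq G^{(\infty)}$. For adjacent $x,y$, let $\Rist(y,x)$ be the subgroup of $G$ fixing every vertex that is closer to $x$ than to $y$. We use the following known results.

\begin{theorem}\label{t:known}
\begin{enumerate}
\item[$(a)$] {\rm\cite[Lemma 3.1.1]{BM}} A closed group $G$ preserving $V_0$ and $V_1$ lies in $\HH$ if and only if $G_x$ is transitive on $S(x,n)$ for all $x$ and $n$. In this case $G$ is edge-transitive.
\item[$(b)$] {\rm\cite[Proposition 3.1.2]{BM}} If $G\in\HH$ then $G^{(\infty)}$ lies in $\HH$ and is topologically simple.
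\item[$(c)$] {\rm\cite[Appendix A]{Radu}} Two groups in $\HH$ are isomorphic if and only if they are conjugate in $\Aut(T)$.
\item[$(d)$] {\rm\cite[Theorem 1.2]{Reid}} Let $G\in\HH$ with $\{F_0,F_1\}\ne\{\PGaL(3,4),\PGaL(3,5)\}$, and let $x,y$ be adjacent. Then the group induced by $\Rist(y,x)$ on $T(y)$ contains the last term of the derived series of the group induced by $G_{x,y}$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{l:finite}
For each $k\geq1$, there are only finitely many conjugacy classes of $k$-closed groups in $\HH$.
\end{lemma}

\begin{proof}
Fix adjacent $v_0\in V_0$ and $v_1\in V_1$. Let $G,G'\in\HH$ be $k$-closed, and suppose that $G_{v_i}$ and $G'_{v_i}$ induce the same group on $B(v_i,k)$ for $i=0,1$. It suffices to prove that $G$ and $G'$ are conjugate. We construct a map $\phi:T\to T$ such that, for each $i$ and $x\in V_i$,
\begin{equation}\label{e:chart}
\mbox{there are $g\in G$ and $g'\in G'$ with $gv_i=x$ and $\phi g=g'$ on $B(v_i,k)$.}
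\end{equation}
Begin with the identity on $B(v_0,k)$. Suppose that $\phi$ is defined on the $k$-neighbourhood of a subtree $Y$ whose vertices satisfy \eqref{e:chart}, and let $y\notin Y$ be adjacent to $x\in Y\cap V_i$. Multiplying $g,g'$ on the right by elements of $G_{v_i},G'_{v_i}$ that agree on $B(v_i,k)$, we may assume that $gv_{1-i}=y$. Put $\phi=g'g^{-1}$ on $B(y,k)$. This is consistent, since $B(y,k)$ meets the previous domain inside $B(x,k)$. In the limit $\phi$ is a locally bijective graph map, and hence an automorphism.

Let $h\in G$ and $x\in V_i$, and choose pairs $(g_1,g_1')$ and $(g_2,g_2')$ as in \eqref{e:chart} for $x$ and $hx$. Then $g_2^{-1}hg_1$ agrees on $B(v_i,k)$ with some $a\in G'_{v_i}$, and $\phi h\phi^{-1}$ agrees with $g_2'a(g_1')^{-1}$ on $B(\phi x,k)$. Thus $\phi G\phi^{-1}\leq G'$, and equality follows by symmetry.
\end{proof}

\subsection{Simple groups from cocycles}

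\begin{definition}
Let $G\in\HH$. A \emph{$G$-module} is a vector space $M$ over a finite field on which $G$ acts linearly with open stabilisers.
\begin{enumerate}
\item[$(a)$] $M$ is \emph{induced} if $M=\bigoplus_{y\in V_i}M_y$ for some $i$, where the $M_y$ are nonzero and finite-dimensional and $gM_y=M_{gy}$.
\item[$(b)$] $M$ is \emph{rich} if it has submodules $N_s$, indexed by the dyadic rationals in $[0,1]$, such that, whenever $s<t$, we have $N_s\leq N_t$ and $N_t/N_s$ has an induced subquotient.
\item[$(c)$] A \emph{cocycle} for $M$ is a map $c$ from $G$ to the dual space $M^*$ such that $c(gh)=c(g)\circ h+c(h)$, and $g\mapsto c(g)(m)$ is locally constant for each $m\in M$. For a submodule $N$, the elements $g$ for which $c(g)$ vanishes on $N$ form a closed subgroup $G[N]$. We call $c$ \emph{full} if $c(G)=M^*$ and $G[M]\in\HH$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{p:chain}
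If $G\in\HH$ has a full cocycle for a rich module $M$, then $\HH$ contains $2^{\aleph_0}$ pairwise non-isomorphic topologically simple groups between $G[M]^{(\infty)}$ and $G$.
\end{proposition}

\begin{proof}
For real $x\in(0,1]$ let $N(x)=\bigcup_{s<x}N_s$ and $H(x)=G[N(x)]^{(\infty)}$. By Theorem~\ref{t:known}$(b)$, $H(x)$ is a topologically simple group in $\HH$. Let $x<y$. Then $H(y)\leq H(x)$, and $N(y)/N(x)$ has an induced subquotient.

Suppose that $H(x)=H(y)=H$. For $g\in G[N(x)]$ and $h\in H$ we have $gh=h'g$ with $h'\in H$, so
\[
c(g)\circ h-c(g)=c(h')\circ g-c(h).
\]
The right side vanishes on $N(y)$. Since $c$ is onto, $c(g)$ can be any functional vanishing on $N(x)$. Hence $H$ acts trivially on $N(y)/N(x)$. This is impossible, since $H$ permutes the summands of an induced module transitively. Thus $H(y)<H(x)$.

Both groups are closed and edge-transitive, so for some $n$ their edge stabilisers induce groups of different orders on the $n$-neighbourhood of the edge. These orders do not depend on the edge. Therefore $H(x)$ and $H(y)$ are not conjugate, and Theorem~\ref{t:known}$(c)$ applies.
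\end{proof}

We recognise rich modules by means of two lemmas. The argument for the first is familiar from the modular representation theory of $\GL_2$ over local fields, see \cite{BL}.

\begin{lemma}\label{l:direct}
Let $M=\bigoplus M_y$ be induced and let $j\geq1$. For $v$ in some set of vertices, let $W_v$ be a subspace of $M$ supported on $B(v,j)$. Suppose that each nonzero element of $W_v$ has nonzero coordinates in at least two branches of $S(v,j)$. Then the sum of the $W_v$ is direct.
\end{lemma}

\begin{proof}
Suppose that $\sum m_v=0$ with $m_v\in W_v$ not all zero. Fix a vertex $o$ and choose $v$ as far from $o$ as possible with $m_v\ne0$. Then $m_v$ has a nonzero coordinate at some $y\in S(v,j)$ such that $v$ lies on the path from $o$ to $y$. Every other vertex within distance $j$ of $y$ is further from $o$ than $v$ is. So this coordinate cannot cancel.
\end{proof}

\begin{lemma}\label{l:split}
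Let $\mathcal M$ be a class of induced $G$-modules. Suppose that each $M\in\mathcal M$ has a submodule $N$ such that both $N$ and $M/N$ have a subquotient isomorphic to a member of $\mathcal M$. Then every member of $\mathcal M$ is rich.
\end{lemma}

\begin{proof}
Put $N_0=0$ and $N_1=M$. Suppose that $s<t$ are consecutive indices already used, and that $N_s\leq A<A'\leq N_t$ with $A'/A$ isomorphic to a member of $\mathcal M$. Let $N_{(s+t)/2}$ be the preimage in $A'$ of the submodule given by the hypothesis, and continue.
\end{proof}

\section{Classification of the permutation modules}\label{sect:modules}

Let $X\leq\Sym(\Sigma)$ be as in Table~\ref{t:groups} and let $r$ be a prime. In each Line, $P$ is transitive on $\Sigma\setminus\{\sigma\}$; for the special pairs this was observed in \cite[Section 3]{BDP}. In the permutation module $\F_r^\Sigma$, let $\one$ be the all-one vector, $\delta_\alpha$ the basis vector at $\alpha$, and $I$ the submodule of vectors with coordinate sum zero. The \emph{heart} is $I/(I\cap\la\one\ra)$. Mortimer \cite[Table 1]{Mor} showed that the heart is irreducible unless $r$ appears in the last column of Table~\ref{t:groups}.

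\begin{definition}
We call $X$ \emph{$r$-tame} if each submodule $W$ of $\F_r^\Sigma$ satisfies:
\begin{enumerate}
\item[(T1)] if $W\ne0$, then $W$ contains a vector equal to $1$ at every point other than $\sigma$;
\item[(T2)] if $xu-u\in W$ for all $x\in P$, then $u\in W+\la\one,\delta_\sigma\ra$.
\end{enumerate}
We call $X$ \emph{$r$-wild} if some proper submodule $W$ of $\F_r^\Sigma$ satisfies one of:
\begin{enumerate}
\item[(W1)] $W=\la\one\ra\oplus W'$ for a nonzero submodule $W'$;
\item[(W2)] $W$ has at least two trivial composition factors.
\end{enumerate}
\end{definition}

The facts on Brauer characters quoted here and in Proposition~\ref{p:co3} are from \cite{CTbl,JLPW}.

\begin{proposition}\label{p:tame}
If $r\notin\beta(X)$ then $X$ is $r$-tame.
\end{proposition}

\begin{proof}
Since $P$ has two orbits on $\Sigma$, (T2) holds for $W=0$. It also holds for $W=\la\one\ra$, because $xu-u$ vanishes at $\sigma$ for $x\in P$.

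\smallskip\noindent{\em Case: irreducible heart.}\quad
Suppose that $W$ contains a nonconstant vector $u$. By $2$-transitivity, some $x\in X$ fixes a point and moves $u$, and then $xu-u$ is a nonconstant vector in $W\cap I$. Hence $I\leq W+\la\one\ra$, and $W$ contains a vector $\delta_\alpha-\delta_\sigma+a\one$ with $\alpha\ne\sigma$. Applying $x-1$ for $x\in X_\sigma$ moving $\alpha$ gives $\delta_{x\alpha}-\delta_\alpha\in W$, so $I\leq W$. Thus the only submodules are $0$, $\la\one\ra$, $I$ and $\F_r^\Sigma$. Since $\one-d\delta_\sigma\in I$ and $I+\la\delta_\sigma\ra=\F_r^\Sigma$, all of them satisfy (T1) and (T2).

\smallskip\noindent{\em Case: the remaining primes.}\quad
We have $r=2$ in Line 3, 12 or 14, or $r=3$ in Line 7. In each case $r$ divides $d$, and the Brauer constituents of $\F_r^\Sigma$ as a $P$-module have the following degrees.
\[
\begin{array}{c|c|c|c|c}
d=28&d=36&d=24&d=276&d=12\\ \hline
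1,1,6,6,14&1,1,4,4,6,6,14&1,1,11,11&1,1,22,22,230&1,1,5,5
\end{array}
\]
So $P$ has no trivial composition factor on the heart. The dual of a minimal submodule $W$ is a quotient of $\F_r^\Sigma$, and therefore has a nonzero $P$-fixed vector. Hence $W$ is not a composition factor of the heart, so $W$ is trivial and $W=\la\one\ra$. This gives (T1). If $0\ne W\ne\F_r^\Sigma$, then $P$ has at most one trivial composition factor on $\F_r^\Sigma/W$, and $\delta_\sigma\notin W$. This gives (T2).
\end{proof}

\begin{proposition}\label{p:wild}
If $r\in\beta(X)$ and $(X,r)\ne(\Co_3,3)$, then $X$ is $r$-wild.
\end{proposition}

\begin{proof}
{\em Case: $r$ does not divide $d$.}\quad
Here (W1) holds as soon as $I$ has a proper nonzero submodule. In Lines 2 and 9, take the span of the complements of the hyperplanes of the projective space. It lies in $I$, and it is proper in $I$ because it is orthogonal to every line. In Lines 5 and 11, take the dual of the ternary or the binary perfect Golay code. In Line 13 with $r=3$, the Brauer constituents of $I$ have degrees $49,49,77$.

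\smallskip\noindent{\em Case: Line $10$.}\quad
Let $W'$ consist of the words of the extended binary Golay code that vanish at two given coordinates. It has dimension $10$ and is invariant under $\Ma_{22}.2$. Its weights are divisible by $4$, so $\one\notin W'$ and (W1) holds.

\smallskip\noindent{\em Case: Line $13$ with $r=2$.}\quad
The nontrivial irreducible $2$-modular Brauer characters of $\HS$ of degree at most $176$ have degrees $20$, $56$ and $132$. The number of trivial composition factors of $\F_2^\Sigma$ is therefore a positive multiple of $4$, and $I$ satisfies (W2).

\smallskip\noindent{\em Case: Line $4$.}\quad
We may identify $\Sigma$ with the subset of $\F_2^{2m}$ on which $Q=1$, where $Q=\sum_ix_iy_i+\varepsilon$ with $\varepsilon\in\F_2$. Then $X$ acts by affine maps whose linear parts preserve the symplectic form $(\ ,\ )$ of $\sum x_iy_i$. Let $D$ be the space of polynomial functions of degree at most $3$, and let $u=\sum_{i<j}x_iy_ix_jy_j$. The fourth difference of $u$ in directions $a_1,\dots,a_4$ is
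\[
(a_1,a_2)(a_3,a_4)+(a_1,a_3)(a_2,a_4)+(a_1,a_4)(a_2,a_3),
\]
so $D+\la u\ra$ is $X$-invariant. Regard $\F_2^\Sigma$ as the space of functions supported on $\Sigma$, and put $W=QD+\la Qu\ra$. The part of $Qu$ of degree $6$ is $\sum_{i<j<k}x_iy_ix_jy_jx_ky_k\ne0$, so $W/QD$ is a trivial composition factor. A second one is $\la\one\ra=\la Q\ra\leq QD$. Finally, $W$ is proper, since $\delta_\sigma$ has degree $2m>6$. Thus (W2) holds.
\end{proof}

\section{Boundary $2$-transitive groups from cyclic pairs}\label{sect:pairs}

Let $(X,R)$ be a cyclic pair of index $r$. As in \cite[Section 2]{BDP}, we let $X$ act on the coset space $\Omega=X/R$. The group $X_\sigma/R$ acts by right multiplication, commutes with $X$, and is regular on each fibre of $\Omega\to\Sigma$. Choosing a point in each fibre identifies $\Omega$ with $\Sigma\times\F_r$, in such a way that
\[
x(\alpha,a)=(x\alpha,\,a+\chi(x,\alpha)),\qquad\mbox{where }\ \chi(xx',\alpha)=\chi(x,x'\alpha)+\chi(x',\alpha).
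\]
Since $X$ is transitive on $\Omega$, the values $x\alpha$ and $\chi(x,\alpha)$ can be prescribed independently for a given $\alpha$. If $R$ is transitive on $\Sigma\setminus\{\sigma\}$, then the image of a second point can be prescribed as well. If $R$ is intransitive on this set, then it contains the stabiliser $X_{\sigma,\tau}$ of two points, because $r$ is prime. In that case the map $(x\sigma,x\tau)\mapsto xR$ gives a function $\theta$ on ordered pairs of distinct points such that
\begin{equation}\label{e:theta}
\theta(x\alpha,x\gamma)=\theta(\alpha,\gamma)+\chi(x,\alpha),\quad\mbox{and $\theta(\alpha,\cdot)$ is nonconstant for each $\alpha$.}
\end{equation}

\begin{construction}\label{con:pair}
Let $X_i\leq\Sym(\Sigma_i)$ be any $2$-transitive groups of degrees $d_i$. For each $y\in V_i$ choose a bijection $\kappa_y:T(y)\to\Sigma_i$. For an automorphism $g$ preserving $V_0$ and $V_1$, put $g_y=\kappa_{gy}\,g\,\kappa_y^{-1}$. Let $U$ be the closed group of those $g$ with $g_y\in X_i$ for all $i$ and all $y\in V_i$; this is the universal group of \cite{BM,Smith}. Suppose that a cyclic pair of index $r$ is given for one or both of the $X_i$. If $X_i$ has a given pair, define
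\[
b(g,v)=\sum_{y\in T(v)}\chi(g_y,\kappa_yv)\qquad(g\in U,\ v\in V_{1-i}).
\]
Let $M_i$ be the $\F_r$-space with basis $V_i$. Since $b(gh,v)=b(g,hv)+b(h,v)$, the map $g\mapsto b(g,\cdot)$ is a cocycle for $M_{1-i}$.
\end{construction}

By Lemma~\ref{l:direct}, the map $\partial:v\mapsto\sum_{y\in T(v)}y$ embeds each of $M_0,M_1$ in the other. So if one of them is rich then both are.

\begin{lemma}\label{l:free}
Let $\phi$ be any $\F_r$-valued function on the vertices at which $b$ is defined, and let $z,z'\in S(o,n)$. Then some $g\in U$ fixes $o$, maps $z$ to $z'$, and satisfies $b(g,\cdot)=\phi$. If $n=0$, then $g_o$ can be any element of the local group at $o$.
\end{lemma}

\begin{proof}
Root $T$ at $o$. We choose the permutations $g_y$ level by level, so that the path from $o$ to $z$ is mapped to the path from $o$ to $z'$. First choose $g_o$. Suppose that the choices at $v$ and its ancestors have been made, and let $y$ be a child of $v$. Then $g_y$ is prescribed at $\kappa_yv$, and at one further point if $y$ is an interior vertex of the path. Such a $g_y$ exists by $2$-transitivity. Since $v$ has at least two children, some child $y$ is not on the path. If $b$ is defined at $v$, we treat this child last and choose $\chi(g_y,\kappa_yv)$ so that $b(g,v)=\phi(v)$.
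\end{proof}

In particular, the cocycle given by a single pair is full, and its zero set has local actions $X_0,X_1$. If these groups are almost simple, then the local actions of any normal subgroup of the zero set that lies in $\HH$ contain their socles. So, for groups in Table~\ref{t:groups}, Proposition~\ref{p:chain} produces members of $\HH(X_0,X_1)$.

\begin{proposition}\label{p:code}
Let $X_0,X_1$ be as in Table~$\ref{t:groups}$. Suppose that one of them has a cyclic pair of index $r$, and that one of them (possibly the same one) is $r$-wild. Then $\HH(X_0,X_1)$ contains $2^{\aleph_0}$ pairwise non-isomorphic topologically simple groups.
\end{proposition}

\begin{proof}
We may assume that $X_0$ is $r$-wild, and it suffices to prove that $M_1$ is rich. For a proper submodule $W$ of $\F_r^{\Sigma_0}$ and $v\in V_0$, let $W_v\leq M_1$ be the copy of $W$ supported on $T(v)$ that is given by $\kappa_v$. Since $W$ is proper, it has no vector of weight one. By Lemma~\ref{l:direct}, the sum $\widehat W$ of the $W_v$ is direct. Each trivial composition factor of $W$ gives a subquotient of $\widehat W$ isomorphic to $M_0$, and hence one isomorphic to $M_1$.

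If (W1) holds, then $M_1$ contains a copy of $M_1\oplus\widehat{W'}$. By iteration it contains a direct sum of infinitely many copies of the induced module $\widehat{W'}$. Index these by the dyadic rationals in $[0,1]$, and let $N_s$ be the sum of those with index at most $s$.

If (W2) holds, choose $W'\leq W$ such that both $W'$ and $W/W'$ have a trivial composition factor. Then Lemma~\ref{l:split} applies with $\mathcal M=\{M_1\}$ and $N=\widehat{W'}$.
\end{proof}

For the remaining entry of Table~\ref{t:groups} we use the special pair $(\Co_3,{\rm McL})$ to twist the module.

\begin{proposition}\label{p:co3}
The conclusion of Proposition~$\ref{p:code}$ holds if $X_0=\Co_3$ and $X_1$ has a cyclic pair of index $3$.
\end{proposition}

\begin{proof}
Let $b$ be the cocycle for $M_0$ over $\F_3$ given by the pair for $X_1$. Let $\chi_0$ be the $\F_2$-valued function belonging to $(\Co_3,{\rm McL})$. Let $G$ be the closed subgroup of those $g\in U$ such that, for each $w\in V_1$, the value $\chi_0(g_v,\kappa_vw)$ is the same for all $v\in T(w)$, and call this value $\varepsilon(g,w)$. As ${\rm McL}$ is transitive on $275$ points, in the proof of Lemma~\ref{l:free} we can also prescribe $\chi_0(g_v,\kappa_vw)$ for each child $v$ of each $w\in V_1$. So that lemma holds for $G$, and it remains to show that $M_1$ is rich as a $G$-module.

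Let $M_1'$ be the space $M_1$ with action $w\mapsto(-1)^{\varepsilon(g,w)}gw$, and let $M$ be $M_1$ or $M_1'$. For $v\in V_0$, the bijection $\kappa_v$ identifies the span of $T(v)$ in $M$ with an $X_0$-module $E$ or $E'$, respectively, and $g\in G$ acts between these spans by $g_v$. Here $E$ and $E'$ are induced from the two linear characters of the point stabiliser ${\rm McL}.2$.

The irreducible $3$-modular Brauer characters of $\Co_3$ of degree at most $276$ have degrees $1,22,126,231$, and only one has degree $22$. Call the modules of dimensions $1$ and $22$ \emph{small}. The dimensions of the small composition factors of $E$ or $E'$ add up to $24$, $45$, $150$ or $276$. So there are at least three of them, and a maximal submodule has at least two. As in Proposition~\ref{p:code}, $M$ has a submodule $N$ such that each of $N$ and $M/N$ has a subquotient $\bigoplus_{v\in V_0}Y_v$, where the $Y_v$ are copies of a small module $Y$.

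Each small module has a $1$-space invariant under ${\rm McL}.2$. Indeed, $\Co_3$ fixes a vector $a$ of norm $6$ in the Leech lattice, and $\Sigma_0$ is the set of pairs of vectors of norm $4$ with sum $a$, see \cite{Atlas}. Modulo $3$, the module of dimension $22$ is $a^\perp/\la a\ra$, and each such pair spans a $1$-space in it. Hence there is a nonzero homomorphism $\eta$ from $E$ or $E'$ to $Y$. Send $w\in V_1$ to the vector with coordinate $\eta(\kappa_vw)$ at each $v\in T(w)$. By Lemma~\ref{l:direct}, this embeds $M_1$ or $M_1'$ in $\bigoplus Y_v$. Now Lemma~\ref{l:split} applies with $\mathcal M=\{M_1,M_1'\}$.
\end{proof}

The affine groups of dimension one provide cyclic pairs with $R$ intransitive.

\begin{proposition}\label{p:affine}
Let $X_0,X_1$ be any $2$-transitive groups of degrees $d_0,d_1$ with cyclic pairs $(X_i,R_i)$ of the same index $r$. If $R_1$ is intransitive on $\Sigma_1\setminus\{\sigma\}$, then $|\SS_T|\geq2^{\aleph_0}$.
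\end{proposition}

\begin{proof}
Let $G$ be the group of those $g\in U$ with $b(g,v)=0$ for all $v\in V_0$. By Lemma~\ref{l:free}, the restriction of $b$ to $V_1$ is a full cocycle of $G$ for $M_1$. We show that $M_0$ is rich.

For $v\in V_0$ and $w\in T(v)$, put
\[
e_{v,w}=\partial w-v,\qquad\Theta_v=\sum_{w\in T(v)}\ \sum_{u\in T(w)\setminus\{v\}}\theta(\kappa_wv,\kappa_wu)\,u.
\]
Let $W_v'=\{\sum_wa_we_{v,w}\mid\sum_wa_w=0\}$ and $W_v=W_v'+\la\Theta_v\ra$. For $g\in G$, \eqref{e:theta} gives
\[
g\Theta_v=\Theta_{gv}-\sum_{w\in T(v)}\chi(g_w,\kappa_wv)\,e_{gv,gw}\ \in\ \Theta_{gv}+W'_{gv},
\]
because $b(g,v)=0$. A nonzero element of $W_v'$ is nonzero on at least two branches of $S(v,2)$, and an element of $W_v$ involving $\Theta_v$ is nonconstant on every branch. By Lemma~\ref{l:direct} the sum of the $W_v$ is direct. So, with $N=\bigoplus W_v'$, the quotient $M_0/N$ contains a copy of $M_0$.

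Also $N$ contains $\partial(w'-w)$ whenever $w,w'\in V_1$ are at distance $2$. The map $w\mapsto\sum_{w'\in S(w,2)}(w'-w)$ is injective on $M_1$ by Lemma~\ref{l:direct}. Composing it with $\partial$ embeds $M_1$, and hence $M_0$, in $N$. Thus $M_0$ is rich by Lemma~\ref{l:split}, and Proposition~\ref{p:chain} applies.
\end{proof}

\section{Groups acting locally on a projective line}\label{sect:line}

Let $q\geq3$ be a power of a prime $p$, let $\mathcal O=\F_q[[t]]$, and let $T$ be the Bruhat--Tits tree of $\PGL(2,\F_q(\!(t)\!))$, of valency $q+1$. Let $\Lambda\in\HH$ be the subgroup of this group preserving $V_0$ and $V_1$. Translations of affine lines will take the place of the shifts of Section~\ref{sect:pairs}.

For each vertex $x$, the sphere $S(x,2)$ is the projective line over $\mathcal O/t^2$, and $\Lambda_x$ induces $\PGL(2,\mathcal O/t^2)$ on it. Each branch is an affine line over $\F_q$, and $\Lambda$ maps branches to branches affinely. Let $A_x\cong\F_q^{q+1}$ be the group of permutations of $B(x,2)$ that fix $B(x,1)$ pointwise and translate each branch. The elements of $\Lambda$ fixing $B(x,1)$ pointwise act as $z\mapsto z+t(a_0+a_1z+a_2z^2)$. They induce a $3$-dimensional subspace $A_x^0$ of $A_x$, which induces all translations on any one branch. Put $Z_x=A_x/A_x^0\ne0$.

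\begin{construction}\label{con:line}
Let $G\geq\Lambda$ be the closed group of automorphisms that agree with some element of $\Lambda$ on $B(v,2)$, for each $v\in V_0$. For adjacent $x,y$, the set $B(x,1)\cup B(y,1)$ lies in one of these balls. Therefore
\begin{equation}\label{e:transl}
\mbox{an element of $G$ fixing $B(x,1)$ pointwise acts on $B(x,2)$ as an element of $A_x$.}
\end{equation}
For $g\in G$ and $w\in V_1$, choose $\lambda\in\Lambda$ agreeing with $g$ on $B(w,1)$, and let $c(g)_w$ be the class of $\lambda^{-1}g$ in $Z_w$. This does not depend on $\lambda$. The group $G$ permutes the spaces $Z_w$ linearly by conjugation, and $c(gh)_w=h^{-1}c(g)_{hw}h+c(h)_w$. So $c$ is a cocycle for the induced $\F_q$-module $\bigoplus_{w\in V_1}Z_w^*$.
\end{construction}

\begin{lemma}\label{l:linefull}
The cocycle $c$ is full.
\end{lemma}

\begin{proof}
It vanishes on $\Lambda$. Let $z_w\in Z_w$ be given for each $w\in V_1$. Root $T$ at $o\in V_0$. We choose $\lambda_v\in\Lambda$ for $v\in V_0$, starting with $\lambda_o=1$. Let $w$ be a child of $v$, and represent $z_w$ by an element $a\in A_w$ that is trivial on the branch through $v$. For each child $u$ of $w$, choose $\nu\in\Lambda$ that fixes $B(w,1)$ pointwise and agrees with $a$ on the branch through $u$, and put $\lambda_u=\lambda_v\nu$. The elements attached to the neighbours of $w$ all agree on $B(w,1)$. So there is an automorphism $g$ agreeing with $\lambda_v$ on $B(v,2)$ for every $v\in V_0$, and $c(g)_w=z_w$ for all $w$.
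\end{proof}

The submodules in the next proof were suggested by the additional invariant vectors that occur in supersingular representations of $\GL_2$, see \cite{Hen,Sch}.

\begin{lemma}\label{l:linerich}
Every induced $G$-module $M$ over $\F_q$ is rich.
\end{lemma}

\begin{proof}
We verify the hypothesis of Lemma~\ref{l:split} for the class of all induced modules. In doing so we may replace $M$ by an induced submodule, and so assume that $M_y$ is an irreducible $G_y$-module. By \eqref{e:transl}, the pointwise stabiliser of $B(y,1)$ is a pro-$p$ group. Hence every irreducible $G_y$-module is a module for $\PGL(2,q)$. It has dimension at most $q$, and contains a $1$-space invariant under a Borel subgroup. We may therefore choose $1$-spaces $\ell(y,x)\leq M_y$, for $x\in T(y)$, with $g\ell(y,x)=\ell(gy,gx)$.

Suppose that $M$ is indexed by $V_1$. For $v\in V_0$, the $G_v$-module $\bigoplus_{y\in T(v)}\ell(y,v)$ has dimension $q+1$, so it has a proper nonzero submodule. This has no vector of weight one, and by Lemma~\ref{l:direct} its images under $G$ span an induced submodule indexed by $V_0$. So we may assume that $M$ is indexed by $V_0$.

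Let $v\in V_0$ and let $E$ be the sum of the spaces $\ell(u,w)$ over the paths $(v,w,u)$ of length $2$. By \eqref{e:transl}, an element fixing $B(v,2)$ pointwise induces a $p$-element on each $T(u)$, and so acts trivially on $E$. Thus $E$ is a module for $\PGL(2,\mathcal O/t^2)$ induced from a linear character of a point stabiliser. Twist by a power of the determinant, which does not change the submodules. Then $E$ becomes the space of functions $\phi$ on the vectors $\xi+t\xi'$, with $\xi,\xi'\in\F_q^2$ and $\xi\ne0$, such that
\[
\phi\bigl((a+ta')(\xi+t\xi')\bigr)=a^m\phi(\xi+t\xi')\qquad(a\in\F_q^*,\ a'\in\F_q),
\]
for some $m$ with $1\leq m\leq q-1$. The branches correspond to the points $\la\xi\ra$. If $q$ is odd then $m$ is even, since the scalars acted trivially before twisting. If $q$ is even, then squaring is a semilinear bijection from the space with $m=1$ to the space with $m=2$, and it preserves supports and submodules. So we may assume that $2\leq m\leq q-1$.

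Let $W$ consist of the functions $F(\xi)+\det(\xi,\xi')F'(\xi)$, where $F,F'$ are homogeneous polynomials of degrees $m,m-2$. Let $W'$ be the subspace with $F'=0$. A matrix $g_0(1+tY)$, with $g_0$ and $Y$ over $\F_q$, transforms $\det(\xi,\xi')$ into $\det(g_0)(\det(\xi,\xi')+\det(\xi,Y\xi))$. Hence $0<W'<W$ are submodules. If an element of $W$ vanishes on the branch $\la\xi\ra$, then $F(\xi)=F'(\xi)=0$. If this happens for $q$ branches then $F=F'=0$, since $m<q$. By Lemma~\ref{l:direct}, the images $W_v$ of $W$ under $G$ have direct sum. So $N=\bigoplus W_v'$ is induced, and $M/N$ contains the induced module $\bigoplus W_v/W_v'$.
\end{proof}

\section{Groups with tame local actions}\label{sect:tame}

\begin{theorem}\label{t:closed}
Let $X_0,X_1$ be as in Table~$\ref{t:groups}$, and suppose that \eqref{e:star} and Theorem~$\ref{t:local}(c)$ hold. Then each $G\in\HH(X_0,X_1)$ is $k$-closed for some $k$.
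\end{theorem}

Radu proved this when both groups are in Line 1, by first showing that all such $G$ contain a conjugate of one fixed subgroup. We do not look for a common subgroup. Instead we show that the linear relations between the local permutations on a sphere are generated by relations of bounded radius.

The hypotheses pass to the local actions $F_0,F_1$ of $G$. They exclude $\PGaL(3,4)$, for which $2$ lies in both $\pi$ and $\beta$. So Theorem~\ref{t:known}$(d)$ applies.

\begin{notation}\label{not:layer}
For adjacent $x,y$, let $L_0(y,x)$ be the group induced by $G_{x,y}$ on $T(y)$. Choose a series $L_0(y,x)>L_1(y,x)>\dots$ of normal subgroups with factors of prime order, ending at the last term $P(y,x)$ of the derived series. In Line 2 we refine the series $L_0\geq L_0\cap\PGL(n,q)\geq P$, whose factors are cyclic. We make this choice once for $y\in V_0$ and once for $y\in V_1$, and transport it by $G$.

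Fix $t\in\{0,1\}$ and a factor $L_i/L_{i+1}$ for the vertices $y\in V_t$, of order $r$ say. By Proposition~\ref{p:tame}, both $F_0$ and $F_1$ are $r$-tame. The group $G_{x,y}$ acts on the $1$-space ${\rm Hom}(L_i(y,x)/L_{i+1}(y,x),\F_r)$ through the field automorphisms that it induces on $T(y)$, and trivially if there are none. So it acts by the restriction of a character $\psi_y$ of $G_y$, whose order is divisible only by primes in $\pi(F_t)$. Using the maps $\psi_y(g)^{-1}g$, for $g\in G_y$, we identify these spaces, for all $x\in T(y)$, with a single $1$-space $\ell_y$. Then $G$ acts on $\bigoplus_{y\in V_t}\ell_y$, and $G_y$ acts on $\ell_y$ by $\psi_y$.

Let $j\geq1$ and $S(w,j)\subseteq V_t$. Let $K(w,j)$ consist of the elements of $G$ that fix $B(w,j)$ pointwise and induce an element of $L_i(y,y^-)$ at each $y\in S(w,j)$, where $y^-$ is the neighbour of $y$ towards $w$. This is a normal subgroup of $G_w$. Each element $m=(m_y)$ of
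\[
E(w,j)=\bigoplus_{y\in S(w,j)}\ell_y
\]
defines a homomorphism $K(w,j)\to\F_r$ by $m(h)=\sum_ym_y(h|_{T(y)})$. Let $N(w,j)$ be the $G_w$-submodule of those $m$ for which this homomorphism is zero.

Finally, root $T$ at a vertex $o$, and let $S(o,n)\subseteq V_t$. For $w\in S(o,n-j)$ with $0\leq j<n$, write $w^-$ for the parent of $w$, and $D(w)$ for the set of descendants of $w$ in $S(o,n)$. Let $\rho_w$ be the projection onto the coordinates in $D(w)$. If $j\geq1$, the vertices of $S(w,j)\setminus D(w)$ lie in $B(o,n-2)$. Hence $K(o,n)\leq K(w,j)$ and
\begin{equation}\label{e:rho}
\rho_wN(w,j)\leq N(o,n).
\end{equation}
\end{notation}

\begin{lemma}\label{l:comm}
Let $m\in N(o,n)$, let $w\in S(o,n-j)$ with $1\leq j<n$, and let $g\in\Rist(w,w^-)$. Then $g\rho_wm-\rho_wm\in N(w,j)$.
\end{lemma}

\begin{proof}
Let $h\in K(w,j)$. The groups $K(w,j)$ and $\Rist(w,w^-)$ normalise each other, so $a=g^{-1}hgh^{-1}$ lies in both. Therefore $a\in K(o,n)$, and $a$ is trivial on $T(y)$ for $y\in S(o,n)\setminus D(w)$. Regarding $\rho_wm$ as an element of $E(w,j)$, we obtain
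\[
0=m(a)=(\rho_wm)(g^{-1}hg)-(\rho_wm)(h)=(g\rho_wm-\rho_wm)(h).\qedhere
\]
\end{proof}

The next lemma deals with field automorphisms.

\begin{lemma}\label{l:twist}
One of the following holds.
\begin{enumerate}
\item[$(a)$] For adjacent $w\in V_{1-t}$ and $x\in V_t$, the group $\Rist(w,x)$ has no trivial composition factor on $Q=\bigoplus_{y\in T(w)\setminus\{x\}}\ell_y$.
\item[$(b)$] There are nonzero $e_y\in\ell_y$ such that $ge_y=\varepsilon(g)e_{gy}$ for all $g\in G$, with $\varepsilon(g)$ independent of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the characters $\psi_y$ are trivial then $(b)$ holds. So by \eqref{e:star} we may assume that $F=F_{1-t}$ has socle $A_d$ with $d\geq7$, or $\PSL(s,q)$ with $s\geq3$ and $q$ a power of a prime $p\notin\pi(F_t)$. Suppose that $(a)$ fails.

Let $\Gamma$ be the monomial group induced by $G_w$ on $E(w,1)$, let $\Delta$ be its diagonal subgroup, and let $J$ be the image of $\Rist(w,x)$. Then $J$ is trivial on $\ell_x$. Since $J$ has a trivial composition factor on $Q$, the group $J\cap\Delta$ is trivial on some $\ell_y$ with $y\ne x$. As $J$ is transitive on $T(w)\setminus\{x\}$, it follows that $J\cap\Delta=1$. Now $J$ and $\Delta$ normalise each other, so they commute, and each element of $\Delta$ is scalar on $Q$. The same holds for every choice of $x$, so $\Delta$ consists of scalars. The last term $\Gamma_0$ of the derived series of $\Gamma$ is therefore a perfect central extension of $\Soc(F)$. We claim that the stabiliser of $x$ in $\Gamma_0$ is trivial on $\ell_x$.

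For $A_d$ this holds because the preimage of $A_{d-1}$ in a perfect central extension of $A_d$ is perfect when $d\geq7$. In the linear case, the scalars in $\Delta$ are values of $\psi_x$, so $p$ does not divide $|\Delta|$ and $\Gamma_0$ is a quotient of $\SL(s,q)$. Take a basis $u_1,\dots,u_s$ with $x=\la u_1\ra$. The stabiliser $\widehat P$ of the vector $u_1$ is perfect. So there is a character $\mu$ of $\F_q^*$ such that an element with eigenvalue $a$ on a point $y$ acts on $\ell_y$ by $\mu(a)$. The image of $\widehat P$ lies in $J\Delta$, and hence in $J$ since it is perfect. Thus $\widehat P$ has a trivial composition factor on $Q$.

Let $U_0\leq\widehat P$ be the upper unitriangular group. Since $r\ne p$, taking $U_0$-fixed vectors is exact. So the diagonal subgroup of $\widehat P$ has a trivial composition factor on the space of $U_0$-fixed vectors of $Q$. Such a vector is determined by its coordinates at $\la u_2\ra,\dots,\la u_s\ra$, and ${\rm diag}(1,a_2,\dots,a_s)$ multiplies these by $\mu(a_2),\dots,\mu(a_s)$. As $s\geq3$, each single $a_j$ is arbitrary. Hence $\mu=1$, proving the claim.

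Thus $E(w,1)$ is the permutation module for $\Gamma_0$. Its fixed vectors form a $1$-space $C_w$, spanned by a vector with no zero coordinate, and $gC_w=C_{gw}$ for $g\in G$. Since $T$ is a tree, we can choose the $e_y$ so that $\sum_{y\in T(w)}e_y$ spans $C_w$ for every $w\in V_{1-t}$. The scalar relating $ge_y$ to $e_{gy}$ is then constant on each $T(w)$, and hence on $V_t$.
\end{proof}

\begin{proposition}\label{p:bounded}
There is $j_0\geq1$ such that, whenever $n>j_0$ and $S(o,n)\subseteq V_t$, the space $N(o,n)$ is the sum of the spaces $\rho_wN(w,j_0)$ for $w\in S(o,n-j_0)$.
\end{proposition}

\begin{proof}
One inclusion is \eqref{e:rho}. Let $m\in N(o,n)$. Suppose first that Lemma~\ref{l:twist}$(a)$ holds, and let $w\in S(o,n-1)$ and $x=w^-$. By Lemma~\ref{l:comm}, the image of $\rho_wm$ in $Q/(Q\cap N(w,1))$ is fixed by $\Rist(w,x)$, so it is zero. Since $m=\sum_w\rho_wm$, we may take $j_0=1$.

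Now suppose that Lemma~\ref{l:twist}$(b)$ holds. Note that $\varepsilon$ is trivial on each $\Rist(w,x)$, since this group acts trivially on some $\ell_y$. For $S(w,j)\subseteq V_t$, define an injection $\iota:\F_r^{T(w)}\to E(w,j)$ by sending $\delta_x$ to the sum of the $e_y$ over the branch through $x$. Then $C(w,j)=\iota^{-1}N(w,j)$ is a submodule of the permutation module of the local action at $w$. Whether it is zero depends only on $j$. For $0\leq j<n$, let $E_j$ be the span of the vectors $e(w)=\sum_{y\in D(w)}e_y$ with $w\in S(o,n-j)$. Thus $E_0=E(o,n)$.

Suppose that $m\in E_{j-1}$, where $1\leq j<n$. For $w\in S(o,n-j)$ we have $\rho_wm=\iota(u)$ for some $u$. By Lemma~\ref{l:comm} and Theorem~\ref{t:known}$(d)$, $gu-u\in C(w,j)$ for all $g\in P(w,w^-)$. By (T2), $u\in C(w,j)+\la\one,\delta_{w^-}\ra$. Since $\rho_w\iota(\one)=e(w)$ and $\rho_w\iota(\delta_{w^-})=0$, it follows that
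\begin{equation}\label{e:step}
m\in E_j+\sum_{w\in S(o,n-j)}\rho_w\iota\,C(w,j).
\end{equation}
If all the $C(w,j)$ are zero, then repeated use of \eqref{e:step} gives $m\in E_{n-1}$. Hence $m\in\iota\,C(o,n)=0$, and any $j_0$ will do. Otherwise, let $j_0$ be least with $C(w,j_0)\ne0$, and let $n>j_0$. Then repeated use of \eqref{e:step} gives $m\in E_{j_0-1}$, so \eqref{e:step} holds for $j=j_0$. By (T1), $e(w)\in\rho_w\iota\,C(w,j_0)$ for each $w\in S(o,n-j_0)$. So the term $E_{j_0}$ may be omitted, as required.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t:closed}$]
There are finitely many choices of $t$ and $i$ in Notation~\ref{not:layer}. Let $k\geq1$ exceed all the corresponding numbers $j_0$. Let $n\geq k$, and suppose that $h\in G^{(k)}$ fixes $B(o,n)$ pointwise. We claim that some element of $Gh$ fixes $B(o,n+1)$ pointwise.

At each $y\in S(o,n)$, the element $h$ induces a member of $L_0(y,y^-)$. Suppose that all these permutations lie in the groups $L_i$, and that $L_i\ne P$. They define a vector $\bar h$ in the $\F_r$-space $\prod_yL_i/L_{i+1}$, whose dual is $E(o,n)$. For $w\in S(o,n-j_0)$, the element $h$ agrees on $B(w,j_0+1)$ with some $h_w\in G$, and $h_w\in K(w,j_0)$. Thus $(\rho_wm)(\bar h)=m(h_w)=0$ for all $m\in N(w,j_0)$. By Proposition~\ref{p:bounded}, $N(o,n)$ annihilates $\bar h$, so $\bar h$ lies in the image of $K(o,n)$. Multiplying $h$ by an element of $K(o,n)$, we may therefore replace $i$ by $i+1$. Eventually $h$ induces an element of $P(y,y^-)$ at each $y\in S(o,n)$. By Theorem~\ref{t:known}$(d)$, these permutations can be cancelled independently by elements of the groups $\Rist(y,y^-)$. This proves the claim.

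Each element of $G^{(k)}$ agrees with an element of $G$ on $B(o,k)$. By the claim, it does so on every ball about $o$. Since $G$ is closed, $G^{(k)}=G$.
\end{proof}

\section{Proof of main results}\label{sect:proofs}

\subsection*{Proof of Theorem~\ref{t:local}}
Condition $(c)$ implies $(b)$ by Theorem~\ref{t:closed}, and $(b)$ implies $(a)$ by Lemma~\ref{l:finite}. Suppose that $(c)$ fails, so that $r\in\pi(X_j)\cap\beta(X_i)$ for some $i,j$. Outside Line 2 the quotient $(X_j)_\sigma/P$ is cyclic. In Line 2 it has the two cyclic factors described in Notation~\ref{not:layer}. So, after replacing $X_j$ by $X_j\cap\PGL(n,q)$ if necessary, $X_j$ has a cyclic pair of index $r$. This replacement does not change the sets $\beta$. If $(X_i,r)\ne(\Co_3,3)$, then Propositions~\ref{p:wild} and~\ref{p:code} give $2^{\aleph_0}$ pairwise non-isomorphic topologically simple groups in $\HH(X_0,X_1)$. If $(X_i,r)=(\Co_3,3)$, then $j\ne i$ and Proposition~\ref{p:co3} gives them. In particular $(a)$ fails.\qed

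\subsection*{Proof of Theorem~\ref{t:regular}}
Since $\Aut(T)$ is second countable, $|\SS_T|\leq2^{\aleph_0}$. We first prove equality for the listed valencies.

\medskip
{\bf Part $(a)$.} If $d$ is a prime power, take $X_0=X_1=\AGL(1,d)$ and a prime $r$ dividing $d-1$. A point stabiliser is cyclic and regular on the other points, so its subgroup of index $r$ is intransitive on them, and Proposition~\ref{p:affine} applies. This includes $d=3$. If $d=q+1$ for a prime power $q\geq3$, apply Proposition~\ref{p:chain} to Construction~\ref{con:line}, using Lemmas~\ref{l:linefull} and~\ref{l:linerich}.

\medskip
{\bf Part $(b)$.} Apply Theorem~\ref{t:local} with $X_1=S_d$ and with $X_0=\Ma_{22}$, $\HS$ or $\Sp(2m,2)$.

\medskip
{\bf Part $(c)$.} By part $(a)$ we may assume that $d\ne7,13$. Take $X_0=\PSL(n,q)$. Take $X_1=S_d$ if $p=2$, and $X_1=\PGaL(N,Q)$ otherwise. In the latter case $|(X_1)_\sigma:P|=f(Q-1)$. So $p\in\pi(X_1)\cap\beta(X_0)$, and Theorem~\ref{t:local} applies.

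\medskip
{\bf The remaining valencies.} Suppose that none of $(a)$, $(b)$, $(c)$ holds. As $(a)$ fails, no $2$-transitive group of degree $d$ is affine or of Lie rank one in its natural action, and $d\notin\{5,7,11,12,13,23,24,28\}$. As $(b)$ and $(c)$ fail, Lines 4, 9, 10 and 13 do not occur. By the classification \cite[Table 7.4]{Cam}, every $2$-transitive group of degree $d$ is in Line 1 or 2, or is $\Sp(6,2)$ with $d=36$, or is $\Co_3$ with $d=276$. Let $X_0,X_1$ be two such groups.

Neither $36$ nor $276$ has the form $(q^n-1)/(q-1)$ with $n\geq3$, as one checks for the prime powers $q$ dividing $35$ or $275$. So \eqref{e:star} always holds. For these two valencies, $\pi(X_i)\subseteq\{2\}$ and $\beta(X_i)\subseteq\{3\}$. For the others, each prime in $\beta(X_i)$ is the prime $p$ of an expression for $d$ as in $(c)$, and each prime in $\pi(X_j)$ is $2$ or divides $f(Q-1)$ for such an expression. Since $(c)$ fails, these primes are different. Thus Theorem~\ref{t:local}$(c)$ holds for each of the finitely many pairs $X_0,X_1$. A topologically simple boundary $2$-transitive group preserves $V_0$ and $V_1$, and so $\SS_T$ is countable.\qed

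\begin{remark}
For $d_0\ne d_1$ our results decide many cases, but not all. For example, if $d_1$ is an odd prime power, then $\SS_T$ is uncountable for every $d_0$, by Proposition~\ref{p:affine} with $X_0=S_{d_0}$, $X_1=\AGL(1,d_1)$ and $r=2$. We have not proved countability for any local action with soluble point stabilisers, nor for the pairs excluded by \eqref{e:star}.
\end{remark}

\end{document}
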